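# The index of subalgebras and the restriction of tempered representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected complex semisimple group and $H$ an algebraic subgroup that contains no infinite normal subgroup of $G$. The group $H$ may be non-reductive and disconnected. We decompose the restriction to $H$ of every irreducible tempered representation of $G$. The spectral measure is the whole Plancherel measure of $H$ with the given central character, and the multiplicity is constant. It equals $1$ if $\dim\mathfrak h+\operatorname{ind}\mathfrak h=\dim\mathfrak g-\operatorname{rk}\mathfrak g$, and it is infinite otherwise. In particular, the restriction depends only on the central character. It is irreducible exactly when $\mathfrak h$ is a complementary subalgebra for a regular semisimple orbit.

## 1. Introduction

Let $G$ be a connected complex semisimple group with centre $Z$, and let $H\subset G$ be an algebraic subgroup. The *index* of $\mathfrak h=\operatorname{Lie}H$, written $\operatorname{ind}\mathfrak h$, is the least codimension of a coadjoint orbit in $\mathfrak h^*$. As in [Pa], we call $H$ *essentially proper* if it contains no infinite normal subgroup of $G$. For simple $G$, this only excludes $H=G$.

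Answering a question of Duflo, Panyushev showed that every regular coadjoint $G$-orbit has dense image in $\mathfrak h^*$ if $H$ is essentially proper [Pa, Theorem 3.4]. His estimate of the index [Pa, Corollary 2.4] then says that the integer
$$\delta(\mathfrak h)=\tfrac12\,(\dim\mathfrak g-\operatorname{rk}\mathfrak g-\dim\mathfrak h-\operatorname{ind}\mathfrak h)$$
is non-negative.

In the orbit method, regular orbits correspond to tempered representations, and the projection to $\mathfrak h^*$ corresponds to restriction to $H$. Duflo's conjecture on branching laws is one precise form of this principle, see [LOY]. So Duflo's question is the geometric side of the following problem: decompose the restriction of a tempered representation to an arbitrary algebraic subgroup. We solve this problem for all complex semisimple groups.

Let $\pi$ be an irreducible tempered representation of $G$, and let $\zeta$ be the character by which $H\cap Z$ acts in $\pi$. Let $\mu_{H,\zeta}$ be the Plancherel measure of $H$, restricted to the irreducible representations in which $H\cap Z$ acts by $\zeta$. Our main result, Theorem 4.2, is that for every essentially proper $H$
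$$\pi|_H\ \simeq\ m\cdot\int^{\oplus}\tau\,d\mu_{H,\zeta}(\tau),\qquad m=\begin{cases}1,&\delta(\mathfrak h)=0,\\ \infty,&\delta(\mathfrak h)>0.\end{cases}\tag{1.1}$$
This holds for every $\pi$, including those with singular infinitesimal character. Subgroups that are not essentially proper reduce to this case (Remark 5.5). In Section 5 we record some consequences.

1. If $G$ is simple, all irreducible tempered representations with the same central character become equivalent on every closed subgroup that is not Zariski dense.
2. The restriction is multiplicity free exactly when Panyushev's estimate is an equality.
3. The restriction is irreducible exactly when $\mathfrak h$ forms a strange pair, in the sense of [Pa], with a regular semisimple orbit.

Several cases of (1.1) are classical. Gelfand and Naimark treated the stabiliser of a line in $SL_n$ [GN]. Anh treated the block-diagonal subgroups of $SL_n$ [An]. The diagonal in $G\times G$, that is, the tensor product, is due to Naimark for $SL_2$ [Na] and to Williams in general [Wi]. Restrictions to mirabolic subgroups, and to parabolic subgroups of $Spin(N,1)$, are compared with the projection of orbits in [LY, LOY]. For the Gross–Prasad and Ginzburg–Rallis pairs over $\mathbb C$, the non-vanishing of smooth multiplicities is proved in [Mö, Ch, Wan]. These works concern particular families of subgroups, and we know of no earlier result that covers arbitrary $H$.

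The proof has two parts. In Section 3 we treat reductive subgroups, allowing a twist by a Weil representation. We describe the multiplicity spaces by integrals of matrix coefficients, a device taken from [SV, Section 6], and we evaluate these integrals on a maximal torus. The weight sums that control their convergence are those used in [BK]. In Section 4 we remove the unipotent radical of $H$ by the familiar reduction along abelian ideals [Ma, Du]. The point is that this reduction preserves both $\delta$ and a faithfulness condition that expresses essential properness.

***Some notation.*** Varieties and algebraic groups are complex, and so are dimensions. Lie algebras are denoted by Gothic letters, and $S^0$ is the identity component of $S$. Reductive groups need not be connected. "Generic" means "outside a proper Zariski closed subset", hence outside a null set. We write $S\backslash Y$ for a geometric quotient of a dense open subset of $Y$ [VP, §4.4]. Representations are unitary and act on separable Hilbert spaces, and $\operatorname{Ind}$ is unitary induction. The space $L^2(Y)$ consists of half-densities. If $\zeta$ is a character of a finite central subgroup $C\subset S$, then $\lambda_{S,\zeta}=\operatorname{Ind}_C^S\zeta$.

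## 2. Principal series and Weil representations

We write $\Pi\approx\Lambda$ if $\infty\cdot\Pi\simeq\infty\cdot\Lambda$ (quasi-equivalence). We also use two finer relations:

- $\Pi\sim_\infty\Lambda$ means that $\Pi\simeq\infty\cdot\Lambda$;
- $\Pi\sim_1\Lambda$ means that $\Pi\approx\Lambda$ and the commutant of $\Pi$ is commutative.

Each of them determines $\Pi$ up to unitary equivalence. The relations $\approx$ and $\sim_\infty$ are preserved by induction and by direct integrals [Di2, Chapters 5, 8]. Put $m(0)=1$ and $m(d)=\infty$ for $d>0$. Algebraic groups are of type I [Di1], so (1.1) is equivalent to $\pi|_H\sim_{m(\delta(\mathfrak h))}\lambda_{H,\zeta}$.

Let $L$ be a connected reductive group with Borel subgroup $B_L$, and put $X_L=L/B_L$. A *principal series* of $L$ is a representation $\operatorname{Ind}_{B_L}^L\psi$, where $\psi$ is a unitary character of a maximal torus $T\subset B_L$. It is realised in the sections of a line bundle on $X_L$. For a $T$-module $E$ and an element $h\in\mathfrak t$ on which all weights are real, set
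$$\|h\|_E=\sum_\nu|\nu(h)|,$$
where $\nu$ runs over the weights of $E$ with multiplicities. We use the following facts [GN, HC, Wal, Kn].

**(P1)** The principal series are irreducible, and they are precisely the irreducible tempered representations. Two of them are equivalent if and only if the characters are conjugate under the Weyl group $W$. The Plancherel measure is equivalent to the image in $\hat T/W$ of the Haar measure of $\hat T$.

**(P2)** Let $\Xi_L$ be Harish-Chandra's function for a maximal compact subgroup $K$. For bounded sections $f,f'$ of a principal series $\pi$, one has $|\langle\pi(g)f,f'\rangle|\le\|f\|_\infty\|f'\|_\infty\,\Xi_L(g)$. In the Cartan decomposition $g=k_1e^hk_2$,
$$\Xi_L(g)\le c\,(1+|h|)^d\,e^{-\|h\|_{\mathfrak l}/2},$$
and the density of the Haar measure is at most $c\,e^{\|h\|_{\mathfrak l}}$.

Let $V$ be a complex symplectic space. The real part of its form defines a Weil representation $\omega_V$ [Fo]. It is an honest representation of $Sp(V)$, because this group is simply connected. One has $\omega_{V\oplus V'}=\omega_V\otimes\omega_{V'}$, and the restriction of $\omega_{E\oplus E^*}$ to $GL(E)$ is $L^2(E)$. The conjugate $\bar\omega_V$ belongs to the opposite form. We write $\mathcal S_V$ for the space of Schwartz vectors.

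**Lemma 2.1.** *Let $P=L\ltimes U_P$ be a parabolic subgroup of a connected reductive group $G$. Let $S=R\ltimes N$ be an algebraic subgroup, with $R\subset L$ reductive and $N\subset U_P$, and put $E=\mathfrak u_P/\mathfrak n$. Then $X_G$ has a dense open subset that is $S$-isomorphic to $S\times_R(E\times X_L)$. Accordingly, for a principal series $\pi$ of $G$,*
$$\pi|_S\simeq\operatorname{Ind}_R^S\bigl(L^2(E)\otimes\pi_L\bigr),$$
*where $\pi_L$ is a principal series of $L$ that agrees with $\pi$ on the centre of $G$.*

*Proof.* Take the Borel subgroup of $G$ inside the parabolic subgroup opposite to $P$. The open $P$-orbit in $X_G$ is $U_P\times X_L$, so $\pi|_P\simeq\operatorname{Ind}_L^P\pi_L$.

Let $\mathfrak u^i$ be the lower central series of $\mathfrak u_P$. Choose an $R$-stable complement $E_i$ to $(\mathfrak n\cap\mathfrak u^i)+\mathfrak u^{i+1}$ in $\mathfrak u^i$, and identify $E$ with $\bigoplus E_i$. The map $N\times E\to U_P$, $(n,e)\mapsto n\exp e$, is $R$-equivariant. By the Campbell–Hausdorff formula it is unitriangular in coordinates adapted to this filtration, so it is an isomorphism. ∎

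## 3. Restriction to reductive subgroups

In this section, $L$ is a connected reductive group, $R\subset L$ is a reductive subgroup, and $V$ is a symplectic $R$-module. We assume:

$(*)$ *the kernel $C$ of the $R$-action on $\mathfrak l/\mathfrak r\oplus V$ is a finite subgroup of the centre of $L$.*

Let $\pi$ be a principal series of $L$, and let $\zeta$ be the character by which $C$ acts in $\pi$. Fix a Borel subgroup $B_R=TU$ of $R^0$. Set
$$\Pi=\pi|_R\otimes\omega_V,\qquad \delta=\dim X_L+\tfrac12\dim V-\dim B_R .$$

**Theorem 3.1.** *We have $\delta\ge0$ and $\Pi\sim_{m(\delta)}\lambda_{R,\zeta}$. Moreover, $\Pi$ is irreducible if and only if $\delta=\dim T=0$.*

### 3.1. The model for the multiplicity spaces

Let $D$ be the centraliser of $R^0$ in $R$, and put $F=TD$. Then $T=F^0$ is central in $F$, and $C\subset D$.

Choose a cocharacter of $T$ that is positive on the roots of $U$ and non-zero on all non-zero weights of $\mathfrak l\oplus V$. It defines a parabolic subgroup $Q=M\ltimes U_Q$ of $L$, where $M$ is the centraliser of $T$. We have $F\subset M$ and $U\subset U_Q$. The cocharacter also defines an $F$-stable decomposition $V=V^+\oplus V^0\oplus V^-$. Put
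$$E=\mathfrak u_Q/\mathfrak u,\qquad \mathcal E=E\oplus V^+ .$$
As $F$-modules,
$$\mathfrak l/\mathfrak r\oplus V\simeq\mathfrak m/\mathfrak t\oplus V^0\oplus\mathcal E\oplus\mathcal E^*.\tag{3.1}$$

By Lemma 2.1, $\pi|_{FU}\simeq\operatorname{Ind}_F^{FU}\rho_0$ with $\rho_0=L^2(E)\otimes\pi_M$. Consider the representation of $F$ given by
$$\rho=\rho_0\otimes\omega_V=L^2(\mathcal E)\otimes\mathcal K,\qquad \mathcal K=\pi_M\otimes\omega_{V^0}.$$
The torus $T$ acts on $\mathcal K$ by a character. By $(*)$ and (3.1), it acts on $\mathcal E$ with the finite kernel $T\cap C$.

For $\psi\in\hat T$, let $\rho_\psi$ be the representation of $F$ on the $\mathcal K$-valued half-densities $f$ on $\mathcal E$ that satisfy $\rho(t)f=\psi(t)f$ for $t\in T$ and are square integrable over $T\backslash\mathcal E$. Call $\psi$ *compatible* if it agrees with $\zeta$ on $T\cap C$. For other $\psi$, one has $\rho_\psi=0$.

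**Lemma 3.2.** *There is an irreducible variety $\mathcal Y$ of dimension $\delta$ such that, for every compatible $\psi$,*
$$\rho_\psi\simeq L^2(\mathcal Y)\otimes\operatorname{Ind}_{TC}^F(\psi\zeta),$$
*with trivial action on the first factor. If $\delta=0$, then $F=TC$ and $\dim\rho_\psi=1$.*

*Proof.* Let $F_1$ be the kernel of the $F$-action on $\mathcal E$. It is finite, since $T\cap F_1=T\cap C$. The group $F$ is a finite union of the diagonalisable groups $\langle f\rangle T$, $f\in F$. For a diagonalisable group acting linearly, the generic stabiliser is the kernel. Hence $F/F_1$ acts freely on a dense open subset of $\mathcal E$, and
$$\rho_\psi\simeq L^2(F\backslash\mathcal E)\otimes\operatorname{Ind}_{TF_1}^F(\psi\cdot\mathcal K|_{F_1}).$$

Let $F_2$ be the intersection of $F_1$ with the centre of $M$. The finite group $F_1/F_2$ acts faithfully, hence generically freely, on $X_M$. If $\chi$ is the character of $F_2$ in $\pi_M$, then
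$$\mathcal K|_{F_1}\simeq L^2(F_1\backslash X_M)\otimes\operatorname{Ind}_{F_2}^{F_1}(\chi\otimes\omega_{V^0}).$$

The finite abelian group $F_2$ preserves a Lagrangian decomposition $V^0=Y\oplus Y^*$. By (3.1), its kernel on $Y$ is $C$. Therefore $\omega_{V^0}|_{F_2}\simeq L^2(F_2\backslash Y)\otimes\operatorname{Ind}_C^{F_2}1$. Induction in stages now gives the formula, with
$$\mathcal Y=(F\backslash\mathcal E)\times(F_1\backslash X_M)\times(F_2\backslash Y).$$
Since $\dim X_L=\dim U+\dim E+\dim X_M$, we get
$$\dim\mathcal Y=(\dim\mathcal E-\dim T)+\dim X_M+\tfrac12\dim V^0=\delta .$$

Suppose that $\delta=0$. Then $X_M$ and $Y$ are points, so $F_1=F_2=C$. Also, $T$ has a dense orbit in $\mathcal E$, and $F/C$ acts freely on it. Thus $F=TC$. ∎

### 3.2. Integrals of matrix coefficients

Choose a maximal compact subgroup of $L$ that contains a maximal compact subgroup of $R^0$ adapted to $T$. For $J:\mathcal E\to\mathcal K$, put
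$$\|J\|_*=\sup_e\,(1+|e|)^{3\dim\mathcal E}\,\|J(e)\|.$$
For $t\in\mathbb C^*$, the integral of $|t|(1+|tz|)^{-3}(1+|z|)^{-3}$ over $z\in\mathbb C$ is at most $c\min(|t|,|t|^{-1})$. Apply this to each coordinate in a weight basis of $\mathcal E$. If $t\in T$ has non-compact part $e^h$, we obtain
$$\int_{\mathcal E}\|(\rho(t)J)(e)\|\,\|J'(e)\|\,de\le c\,\|J\|_*\|J'\|_*\,e^{-\|h\|_{\mathcal E}}.\tag{3.2}$$
Here $\|\cdot\|_{\mathcal E}$ is a norm, because $T$ acts on $\mathcal E$ with finite kernel.

**Lemma 3.3.** *For $u,u'\in\mathcal S_V$, the function $\Xi_L(r)\,|\langle\omega_V(r)u,u'\rangle|$ is square integrable on $R^0$. Its product with $\Xi_{R^0}$ is integrable, and the integral is bounded by a product of continuous seminorms of $u$ and $u'$.*

*Proof.* The argument for (3.2), applied to $V^+$, gives
$$|\langle\omega_V(k_1e^hk_2)u,u'\rangle|\le q(u)\,q(u')\,e^{-\|h\|_V/2}$$
for some continuous seminorm $q$ on $\mathcal S_V$. By (3.1), $\|h\|_{\mathfrak l}+\|h\|_V-\|h\|_{\mathfrak r}=2\|h\|_{\mathcal E}$. By (P2), the two integrals are therefore dominated by the integrals of a polynomial times $e^{-2\|h\|_{\mathcal E}}$ and $e^{-\|h\|_{\mathcal E}}$, respectively. ∎

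Put $\tau_\psi=\operatorname{Ind}_{B_R}^{R^0}\psi$. The representation $\pi\otimes\bar\tau_\psi$ of $R^0$ is realised in the sections of a line bundle on the compact variety $X_L\times X_{R^0}$. Let $\mathcal C_\psi$ be the space of continuous sections. Define a sesquilinear form on $\mathcal C_\psi\otimes\mathcal S_V$ by
$$P_\psi(\Phi\otimes u,\Phi'\otimes u')=\int_{R^0}\langle r\Phi,\Phi'\rangle\,\langle\omega_V(r)u,u'\rangle\,dr .$$

We have $|\langle r\Phi,\Phi'\rangle|\le\|\Phi\|_\infty\|\Phi'\|_\infty\,\Xi_L(r)\,\Xi_{R^0}(r)$. So the integral converges absolutely by Lemma 3.3. It is continuous in $u,u'$. By dominated convergence, it is also continuous under uniformly bounded, almost everywhere convergence of $\Phi,\Phi'$. The group $D$ acts on $\mathcal C_\psi\otimes\mathcal S_V$ through $\pi\otimes\omega_V$, and it preserves $P_\psi$.

**Lemma 3.4.** *For every $\psi\in\hat T$, the form $P_\psi$ is positive semi-definite. The associated Hilbert space is isomorphic to $\rho_\psi$ as a representation of $D$.*

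*Proof.* By Lemma 2.1, the variety $X_L\times X_{R^0}=R^0\times_{B_R}X_L$ contains the dense open subset $R^0\times_T(E\times X_M)$. Correspondingly,
$$\pi\otimes\bar\tau_\psi\simeq\operatorname{Ind}_T^{R^0}(\rho_0\otimes\bar\psi),$$
and $D$ acts on the values of functions through $\rho_0$.

By the continuity of $P_\psi$, it suffices to consider sections with compact support in this open subset. They have the form
$$\Phi(g)=\int_T\bar\psi(t)\,\rho_0(t)\,\varphi(gt)\,dt,$$
where $\varphi$ is continuous and compactly supported on $R^0\times E\times X_M$. For two such sections,
$$\langle r\Phi,\Phi'\rangle=\int_{R^0}\int_T\bar\psi(t)\,\langle\rho_0(t)\varphi(r^{-1}gt),\varphi'(g)\rangle\,dt\,dg .$$
Insert this into $P_\psi$ and substitute $r=g\,t\,g_1^{-1}$. Fubini's theorem applies, because Lemma 3.3 also bounds the integral formed with $|\varphi|$, $|\varphi'|$ and trivial characters. The result is
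$$P_\psi(\Phi\otimes u,\Phi'\otimes u')=\int_T\bar\psi(t)\,\langle\rho(t)J,J'\rangle\,dt,\qquad J=\int_{R^0}\varphi(g)\otimes\omega_V(g^{-1})u\,dg,\tag{3.3}$$
with $J'$ defined likewise.

The function $J$ has compact support in $E$ and decreases rapidly in $V^+$, so $\|J\|_*<\infty$. By (3.2), we may unfold the right-hand side of (3.3) over $T\backslash\mathcal E$. With suitably normalised measures, it equals $\langle J_\psi,J'_\psi\rangle_{\rho_\psi}$, where
$$J_\psi(e)=\int_T\bar\psi(t)\,(\rho(t)J)(e)\,dt .$$
Thus $\Phi\otimes u\mapsto J_\psi$ is a well-defined $D$-equivariant isometry.

It remains to see that its image is dense. By (3.2), the map $J\mapsto J_\psi$ is continuous for $\|\cdot\|_*$. Take $\varphi$ to be an approximate identity on $R^0$ times a fixed compactly supported continuous section $f$ on $E\times X_M$. Then $J$ tends to $f\otimes u$ in this norm. The closed span of these tensors contains $C_c(\mathcal E)\otimes\mathcal K$. The averages of the latter space are dense in $\rho_\psi$, since $T$ acts properly on a dense open subset of $\mathcal E$. ∎

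### 3.3. Proof of Theorem 3.1

Lemma 3.2 shows that $\delta\ge0$. Let $\mathcal D$ be the tensor product of $\mathcal S_V$ with the space of continuous sections of $\pi$. It is dense in the space of $\Pi$. By Lemma 3.3, the coefficients $c_{v,v'}(r)=\langle\Pi(r)v,v'\rangle$ with $v,v'\in\mathcal D$ lie in $L^2(R^0)$. Hence $\Pi|_{R^0}$ embeds in a multiple of the regular representation [Di2, §13.8]. So
$$\Pi|_{R^0}\simeq\int^\oplus_{\hat T/W}\tau_\psi\otimes\mathcal M_\psi\,d\mu(\psi),$$
where $\mu$ is the Plancherel measure of $R^0$, and $D$ acts on the multiplicity spaces $\mathcal M_\psi$.

**The multiplicity spaces.** Write $v=(v_\psi)$, and let $v_\psi(\bar w)\in\mathcal M_\psi$ be the contraction of $v_\psi$ with a vector $w$ of $\tau_\psi$. Then
$$c_{v,v'}(r)=\int\operatorname{tr}\bigl(\tau_\psi(r)A_\psi\bigr)\,d\mu(\psi),$$
where $A_\psi$ is the partial trace of $v_\psi\otimes\bar v'_\psi$. If a function of this form is in $L^2$, then the integrable field of trace class operators $A_\psi$ is its Plancherel transform [Fü, Chapter 4].

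The function $|c_{v,v'}|\,\Xi_{R^0}$ is integrable. By truncating $c_{v,v'}$, we see that its Plancherel transform is given almost everywhere by the usual integral. That is, for continuous $w,w'$,
$$\langle v_\psi(\bar w),v'_\psi(\bar w')\rangle=P_\psi(v\otimes\bar w,\,v'\otimes\bar w')\qquad\text{for almost all }\psi.$$

Let $v$ and $w$ run through countable dense families, taking $w$ in the compact picture. For almost all $\psi$, the vectors $v_\psi(\bar w)$ span a dense subspace of $\mathcal M_\psi$. The vectors $v\otimes\bar w$ span a subspace of $\mathcal C_\psi\otimes\mathcal S_V$ that is dense for $P_\psi$. We may take the family of $v$ stable under a countable dense subgroup of $D$. Lemma 3.4 then gives $\mathcal M_\psi\simeq\rho_\psi|_D$ almost everywhere.

**The subgroup $R_1=R^0D$.** Let $Z_0=T\cap D$ be the centre of $R^0$. Lemma 3.2 yields
$$\Pi|_{R_1}\simeq\int^\oplus_{\psi\text{ compatible}}L^2(\mathcal Y)\otimes\tau_\psi\otimes\operatorname{Ind}_{Z_0C}^D(\psi\zeta)\,d\mu(\psi).$$
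By induction in stages through $R^0C$, the same integral without the factor $L^2(\mathcal Y)$ is quasi-equivalent to $\lambda_{R_1,\zeta}$, and hence to $\lambda_{R,\zeta}|_{R_1}$. If $\delta=0$, the spaces $\mathcal M_\psi$ have dimension at most one. Thus
$$\Pi|_{R_1}\sim_{m(\delta)}\lambda_{R,\zeta}|_{R_1}.$$

**The whole group $R$.** The subgroup $R_1$ is the kernel of $R\to\operatorname{Out}(R^0)$. A non-trivial coset in $R/R_1$ has a representative that normalises $T$ and $B_R$. Its action on $T$ is not that of an element of $W$. Therefore $R/R_1$ acts freely on $\hat T/W$ outside a null set.

Choose a Borel fundamental domain for this action. Each of $\Pi$ and $\lambda_{R,\zeta}$ is induced from the subrepresentation of $R_1$ that lies over this domain. Hence $\Pi\approx\lambda_{R,\zeta}$, and $\Pi\sim_\infty\lambda_{R,\zeta}$ if $\delta>0$. If $\delta=0$, then already $\Pi|_{R^0}$ has commutative commutant.

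Finally, $\Pi$ is reducible if $\delta>0$. It is also reducible if $\dim T>0$, since $\mu$ then has no atoms. If $\delta=\dim T=0$, then $\Pi$ is one-dimensional by Lemma 3.2. ∎

## 4. Duflo's question for tempered representations

From now on, $G$ is connected and semisimple with centre $Z$, and $\pi$ is a principal series of $G$. The induction requires a statement slightly more general than (1.1).

**Definition.** A *triple* $(S,A,\eta)$ consists of an algebraic subgroup $S\subset G$, a closed normal unipotent subgroup $A\subset S$, and an $S$-invariant form $\eta\in\mathfrak a^*$.

Let $\mathfrak a^\perp$ be the orthogonal complement of $\mathfrak a$ for the Killing form. The ideal $\mathfrak a$ annihilates the composition factors of the $\mathfrak s$-module $\mathfrak g$, so $\mathfrak s\subset\mathfrak a^\perp$. We call the triple *effective* if every semisimple element of $S$ that acts trivially on $\mathfrak a^\perp/\mathfrak s$ belongs to $Z$.

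For $\xi\in\mathfrak s^*$, let $\beta(\xi)=\frac12(\dim\mathfrak s+\dim\mathfrak s^\xi)$. This is the dimension of any maximal isotropic subspace for the Kirillov form $\xi([\cdot,\cdot])$. Put
$$\beta=\min_{\xi|_{\mathfrak a}=\eta}\beta(\xi),\qquad\delta=\dim X_G-\beta,\qquad\iota=2\beta-\dim\mathfrak s-\dim\mathfrak a .$$
Since $\mathfrak a\subset\mathfrak s^\xi$, we have $\iota\ge0$.

Let $S=R\ltimes N$ be a Levi decomposition, with unipotent radical $N$. By [BT] and [Mo], there is a parabolic subgroup $P=L\ltimes U_P$ of $G$ with
$$R\subset L,\qquad N\subset U_P .\tag{4.1}$$
By Lemma 2.1, $N$ acts freely on a dense open $S$-stable subset of $X_G$.

Let $e_\eta$ be the character $\exp y\mapsto e^{i\operatorname{Re}\eta(y)}$ of $A$. Consider the measurable sections $f$ of the line bundle of $\pi$ that satisfy $a\cdot f=e_\eta(a)f$ for $a\in A$ and are square integrable over $A\backslash X_G$. The natural action of $S$ on them becomes unitary after multiplication by a positive character. Denote the resulting representation by $\pi_{A,\eta}$. Let $\zeta$ be the character of $C=S\cap Z$ in $\pi$, and put
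$$\Lambda_{A,\eta}=\operatorname{Ind}_{CA}^S(\zeta e_\eta).$$

**Theorem 4.1.** *For an effective triple, $\delta\ge0$ and $\pi_{A,\eta}\sim_{m(\delta)}\Lambda_{A,\eta}$. The representation $\pi_{A,\eta}$ is irreducible if and only if $\delta=\iota=0$.*

*Proof.* We use induction on $\dim\mathfrak s/\mathfrak a$. Put $\mathfrak a_0=\ker\eta\subset\mathfrak a$.

**Case 1.** *There is an $S$-stable subspace $\mathfrak a'$ with $\mathfrak a\subsetneq\mathfrak a'\subset\mathfrak n$ and $[\mathfrak a',\mathfrak a']\subset\mathfrak a_0$.*

Let $A'=\exp\mathfrak a'$, and let $\Theta$ be the affine space of extensions of $\eta$ to $\mathfrak a'$. For $\eta'\in\Theta$, let $S'$ be its stabiliser in $S$. Then $(S',A',\eta')$ is a triple, $S'\cap Z=C$, and $\dim\mathfrak s'/\mathfrak a'<\dim\mathfrak s/\mathfrak a$. Denote its invariants by $\beta',\delta',\iota'$.

*(a) For generic $\eta'$, the new triple is effective.* The tangent space to $\Theta$ is $(\mathfrak a'/\mathfrak a)^*\simeq\mathfrak a^\perp/\mathfrak a'^\perp$. The tangent space to the orbit $S{\cdot}\eta'$ is $\mathfrak s/\mathfrak s'$. If $\nu$ is the normal space to this orbit, then in the Grothendieck group of $S'$-modules
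$$[\mathfrak a^\perp/\mathfrak s]=[\mathfrak a'^\perp/\mathfrak s']+[\nu].$$
For generic $\eta'$, the space $\nu$ is a tangent space of $S\backslash\Theta$, so $S'$ acts on it trivially. Hence a semisimple element of $S'$ that acts trivially on $\mathfrak a'^\perp/\mathfrak s'$ also acts trivially on $\mathfrak a^\perp/\mathfrak s$.

*(b) For generic $\eta'$, we have $\delta'=\delta$ and $\iota=\iota'+\dim(S\backslash\Theta)$.* Let $\xi\in\mathfrak s^*$ extend $\eta'$. For the Kirillov form of $\xi$, the subspace $\mathfrak a'$ is isotropic, and its orthogonal complement is $\mathfrak s'$. A maximal isotropic subspace of $\mathfrak s$ containing $\mathfrak a'$ is therefore maximal isotropic in $\mathfrak s'$. So $\beta(\xi)=\beta(\xi|_{\mathfrak s'})$. A generic $\eta'$ has an extension at which the minimum $\beta$ is attained, whence $\beta'=\beta$. It follows that $\delta'=\delta$ and
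$$\iota-\iota'=\dim\mathfrak a'/\mathfrak a-\dim\mathfrak s/\mathfrak s'=\dim(S\backslash\Theta).$$

*(c) The decomposition.* The group $A'/\exp\mathfrak a_0$ is a vector group, and $A'$ acts freely on a dense open subset of $X_G$. Take the Fourier transform along the $A'$-orbits:
$$f\mapsto f_{\eta'}=\int_{A'/A}e_{\eta'}(a)^{-1}\,a\cdot f\,da .$$
It identifies the space of $\pi_{A,\eta}$ with the direct integral of the spaces of $\pi_{A',\eta'}$, taken against Lebesgue measure on $\Theta$. An element $s\in S$ maps the fibre at $\eta'$ to the fibre at $s{\cdot}\eta'$ by its natural action on sections, up to a positive factor. Disintegrate the measure along the $S$-orbits and apply the imprimitivity theorem [Ma]. This gives
$$\pi_{A,\eta}\simeq\int^\oplus_{S\backslash\Theta}\operatorname{Ind}_{S'}^S\pi_{A',\eta'} .\tag{4.2}$$

On the other hand, induction in stages through $CA'$ gives $\Lambda_{A,\eta}\simeq\int_\Theta^\oplus\operatorname{Ind}_{S'}^S\Lambda_{A',\eta'}\,d\eta'$. The class of the integrand is constant on $S$-orbits. Therefore
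$$\Lambda_{A,\eta}\approx\int^\oplus_{S\backslash\Theta}\operatorname{Ind}_{S'}^S\Lambda_{A',\eta'} .$$

By (a), (b) and the induction hypothesis, $\delta\ge0$ and $\pi_{A',\eta'}\sim_{m(\delta)}\Lambda_{A',\eta'}$ for generic $\eta'$. Hence $\pi_{A,\eta}\approx\Lambda_{A,\eta}$, and $\pi_{A,\eta}\sim_\infty\Lambda_{A,\eta}$ if $\delta>0$.

The system of imprimitivity used in (4.2) is the spectral measure of $A'$. So the commutant of $\pi_{A,\eta}$ is the direct integral of the commutants of the $\pi_{A',\eta'}$. In particular, it is commutative if $\delta=0$. It consists of scalars exactly when $S\backslash\Theta$ is a point and $\pi_{A',\eta'}$ is irreducible. By (b), this means that $\delta=\iota=0$.

**Case 2.** *There is no such $\mathfrak a'$.* This includes the base of the induction.

Put $\bar{\mathfrak n}=\mathfrak n/\mathfrak a_0$ and $\bar{\mathfrak a}=\mathfrak a/\mathfrak a_0$. The subalgebra $\bar{\mathfrak a}$ is central, and by assumption it contains every $S$-stable abelian subalgebra of $\bar{\mathfrak n}$. So it is the centre. If $\bar{\mathfrak n}$ had nilpotency class $k\ge3$, the $(k-1)$-st term of its lower central series would be abelian and not central. Thus $[\bar{\mathfrak n},\bar{\mathfrak n}]\subset\bar{\mathfrak a}$.

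Let $V_1$ be an $R$-stable complement to $\mathfrak a$ in $\mathfrak n$. We have shown that $\eta([\cdot,\cdot])$ is a symplectic form on $V_1$, where $V_1=0$ is allowed. Let $\sigma$ be the Heisenberg–Weil representation of $S=R\ltimes N$. It is irreducible on $N$, the group $A$ acts in it by $e_\eta$, and $\sigma|_R=\omega_{V_1}$.

The Weyl transform [Fo] gives $\operatorname{Ind}_{RA}^S(1\cdot e_\eta)\simeq\sigma\otimes\bar\omega_{V_1}$. Here and below, representations of $R=S/N$ are also regarded as representations of $S$. Hence, for any representation $\varrho$ of $R$,
$$\operatorname{Ind}_{RA}^S(\varrho\cdot e_\eta)\simeq\sigma\otimes(\bar\omega_{V_1}\otimes\varrho).\tag{4.3}$$

Take $P$ as in (4.1) and put $E=\mathfrak u_P/\mathfrak n$. Let $V=E\oplus E^*\oplus V_1$, with the opposite form on $V_1$. Lemma 2.1 identifies $\pi_{A,\eta}$ with (4.3) for $\varrho=L^2(E)\otimes\pi_L$. Also, $\Lambda_{A,\eta}$ is (4.3) for $\varrho=\lambda_{R,\zeta}$. Since $C$ acts trivially on $V_1$, the representation $\bar\omega_{V_1}\otimes\lambda_{R,\zeta}$ is a multiple of $\lambda_{R,\zeta}$. Therefore
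$$\pi_{A,\eta}\simeq\sigma\otimes(\pi_L|_R\otimes\omega_V),\qquad\Lambda_{A,\eta}\approx\sigma\otimes\lambda_{R,\zeta}.\tag{4.4}$$

We check that Theorem 3.1 applies. As $R$-modules, $\mathfrak g\simeq\mathfrak l\oplus\mathfrak u_P\oplus\mathfrak u_P^*$ and $\mathfrak u_P\simeq\mathfrak a\oplus V_1\oplus E$. Hence
$$\mathfrak a^\perp/\mathfrak s\simeq\mathfrak l/\mathfrak r\oplus V .$$
The kernel of $R$ on this module is reductive. Since the triple is effective, its semisimple elements lie in $Z$. So this kernel is $C$, and $(*)$ holds.

It remains to compare the invariants. Any $\xi$ extending $\eta$ is $N$-conjugate to a form that vanishes on $V_1$. For such a form, $\mathfrak s=\mathfrak r\oplus V_1\oplus\mathfrak a$ is an orthogonal decomposition for the Kirillov form. Thus $\beta=\dim B_R+\frac12\dim V_1+\dim\mathfrak a$, and $\iota=\operatorname{rk}R$. Since $\dim X_G=\dim X_L+\dim\mathfrak u_P$, we get
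$$\delta=\dim X_L+\tfrac12\dim V-\dim B_R .$$

As $\sigma|_N$ is irreducible, tensoring a representation of $R$ with $\sigma$ does not change its commutant. All assertions now follow from (4.4) and Theorem 3.1. ∎

**Theorem 4.2.** *Let $H$ be an essentially proper algebraic subgroup of a connected complex semisimple group $G$. Let $\pi$ be an irreducible tempered representation of $G$, and let $\zeta$ be the character by which $H\cap Z$ acts in $\pi$. Then*
$$\pi|_H\simeq m\cdot\int^\oplus\tau\,d\mu_{H,\zeta}(\tau),$$
*where $m=1$ if $\dim\mathfrak h+\operatorname{ind}\mathfrak h=\dim\mathfrak g-\operatorname{rk}\mathfrak g$, and $m=\infty$ otherwise.*

*Proof.* By (P1), $\pi$ is a principal series. Consider the triple $(H,\{1\},0)$. Its invariants are $\delta=\delta(\mathfrak h)$ and $\iota=\operatorname{ind}\mathfrak h$, and its two representations are $\pi|_H$ and $\lambda_{H,\zeta}$.

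Suppose that a semisimple element of $H$ acts trivially on $\mathfrak g/\mathfrak h$. It fixes the base point of the smooth connected variety $G/H$ and acts trivially on the tangent space there. So it acts trivially on $G/H$. The kernel of the $G$-action on $G/H$ is a normal subgroup contained in $H$. It is finite, hence central. Thus the triple is effective, and Theorem 4.1 applies. ∎

## 5. Strange pairs and other consequences

**Corollary 5.1.** *Let $G$ be simple, and let $\Gamma\subset G$ be a closed subgroup that is not Zariski dense. If $\pi$ is irreducible and tempered with central character $\zeta$, then $\pi|_\Gamma\approx\operatorname{Ind}_{\Gamma\cap Z}^\Gamma\zeta$. The unitary equivalence class of $\pi|_\Gamma$ depends only on $\zeta$.*

*Proof.* Apply Theorem 4.2 to the Zariski closure $H$ of $\Gamma$. The restriction of $\lambda_{H,\zeta}$ to $\Gamma$ is a multiple of $\operatorname{Ind}_{\Gamma\cap Z}^\Gamma\zeta$. ∎

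Recall from [Pa] that an orbit $\mathcal O\subset\mathfrak g$ and a subalgebra $\mathfrak h$ form a *strange pair* if $\mathfrak g^x\oplus\mathfrak h=\mathfrak g$ for some $x\in\mathcal O$.

**Corollary 5.2.** *Let $H$ be essentially proper, $\pi$ an irreducible tempered representation, and $\mathcal O$ a regular semisimple orbit. Then $\pi|_H$ is irreducible if and only if $(\mathcal O,\mathfrak h)$ is a strange pair.*

*Proof.* By Theorem 4.1, irreducibility means that $\delta(\mathfrak h)=\operatorname{ind}\mathfrak h=0$. Since $\delta(\mathfrak h)\ge0$, this is equivalent to $\dim\mathfrak h=\dim\mathcal O$. By [Pa, Lemma 3.1], $\mathfrak g^x\cap\mathfrak h=0$ for some $x\in\mathcal O$. ∎

Formula (1.1) concerns almost all $\tau$. For reductive subgroups, the proof gives information on every $\tau$.

**Corollary 5.3.** *Let $H$ be connected, reductive and essentially proper. Let $\pi$ and $\tau$ be irreducible tempered representations of $G$ and $H$ in which $H\cap Z$ acts by the same character. Then there is a non-zero continuous $H$-invariant bilinear form on $\pi^\infty\times\bar\tau^\infty$.*

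*Proof.* Write $\tau=\tau_\psi$, and apply Lemmas 3.2 and 3.4 with $L=G$, $R=H$ and $V=0$. They show that $P_\psi\ne0$. For a suitable $\Phi'$, the functional $P_\psi(\cdot,\Phi')$ is non-zero, $H$-invariant, and continuous for the supremum norm. Tensors of smooth vectors span a dense subspace for this norm. ∎

**Example 5.4.**

(a) If $H$ is reductive, then $\delta(\mathfrak h)=\dim X_G-\dim B_H$. It vanishes for $GL_{n-1}\subset SL_n$ and for $SO_{n-1}\subset SO_n$. For the diagonal in $G\times G$, with $G$ simple, it vanishes only in type $\mathsf A_1$.

(b) Let $P$ be the stabiliser of a line in $SL_n$ or $Sp_{2n}$, or of an isotropic line in $SO_n$ with $n\ge5$. The index of $\mathfrak p$ is $0$, $n-1$ and $\lfloor(n-3)/2\rfloor$, respectively. So $\delta(\mathfrak p)=0$, and $\pi|_P$ is multiplicity free in all three cases. In the first case it is irreducible, which is the theorem of Gelfand and Naimark.

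**Remark 5.5.** Let $H\subset G$ be any algebraic subgroup. Write $G=G_1G_2$ as an almost direct product, where $G_1$ is the largest connected normal subgroup of $G$ contained in $H$. Then $H=G_1H_2$, where $H_2=H\cap G_2$ is essentially proper in $G_2$. If $\pi=\pi_1\boxtimes\pi_2$, then $\pi|_H=\pi_1\boxtimes(\pi_2|_{H_2})$. So Theorem 4.2 determines $\pi|_H$ for every algebraic subgroup.

## 6. Further perspectives

Theorem 4.2 is special to complex groups. For instance, the spherical principal series of $SL_3(\mathbb R)$ does not contain the three-dimensional representation of $SO_3(\mathbb R)$. Corollary 5.1 does not extend to Zariski dense subgroups either. The restriction of $\operatorname{Ind}_B^G\psi$ to a maximal compact subgroup $K$ is $\operatorname{Ind}_{B\cap K}^K\psi$, which depends on more than the central character. For non-compact real forms, see [Li].

Non-regular orbits, and in particular the non-regular strange orbits of [Pa], are not treated here. Let $\pi$ be induced from a unitary character of a parabolic subgroup, and suppose that the generic stabiliser of $H$ on the corresponding twisted cotangent bundle is $H\cap Z$. It is natural to ask whether $\pi|_H\approx\lambda_{H,\zeta}$ in this case too. Our argument does not decide this, because both Lemma 2.1 and the estimate (P2) use the full flag variety.
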